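\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The $D$--module length of $R[F]$--modules]{The $D$--module length of $R[F]$--modules:\\ a short proof}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $R$ be a regular ring, essentially of finite type over a perfect field of
characteristic $p>0$. Blickle proved that a finitely generated unit
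$R[F]$--module has the same geometric length as its underlying $D_R$--module.
We give a short, self-contained proof by linear algebra. Cartier operators
contract the module to a finite-dimensional vector space, and the minimal rank
argument for Burnside's theorem, applied to this space, produces a unit
submodule that is absolutely simple over $D_R$. Neither Frobenius descent nor
Lyubeznik's finite length theorems are used.
\end{abstract}
\maketitle

\section{Introduction}
This note gives an elementary proof of a theorem of Blickle that compares two
structures on modules over a regular ring $R$ of characteristic $p>0$. The
first is that of a unit $R[F]$--module, which Lyubeznik \cite{Lyu} used to
establish finiteness properties of local cohomology. The second, induced by the
first, is an action of the ring $D_R$ of differential operators. Unit
submodules are $D_R$--submodules, but the converse fails. Nevertheless the two
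structures have the same length, provided that one allows powers of the
Frobenius and extends scalars to an algebraically closed field.

\begin{theorem}[{\cite[Theorem 1.1]{Bli03}}]\label{thm.main}
Suppose that $R$ is a regular ring, essentially of finite type over a perfect
field $k$, and that $\Mm$ is a finitely generated unit $R[F]$--module. For an
algebraically closed field $K\supseteq k$ put $R_K=K\otimes_kR$ and
$\Mm_K=K\otimes_k\Mm$. Then
\[
   l_{uR_K[F]}(\Mm_K)=l_{D_{R_K}}(\Mm_K),
\]
and this number is finite and independent of $K$.
\end{theorem}

The two sides are the \emph{geometric lengths} of $\Mm$. In particular, for
algebraically closed $k$, simplicity of $\Mm$ as a unit $R[F]$--module implies
simplicity over $D_R$. For computations of these lengths for local cohomology
modules, see \cite{KMSZ}.

The proof in \cite{Bli03}, which is the only one we know of, starts from
Lyubeznik's theorems that $\Mm$ has finite length as a unit module and as a
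$D_R$--module. Frobenius descent then shows that a simple unit module is
$D_R$--isotypic, and that its simple constituent has a Frobenius structure of
its own. Over an uncountable algebraically closed field, a lemma of Dixmier
shows that the endomorphisms of this constituent are scalars. This transfers
the problem to a multiplicity space, where a Frobenius-fixed vector solves it.
The general case is recovered by spreading out, generic flatness and the
Nullstellensatz.

Of these steps we keep only the existence of a fixed vector, whose short proof
is included. A degree estimate shows that, up to denominators, Cartier
operators contract $\Mm$ to a finite-dimensional subspace, called a nucleus. On
a \emph{minimal} nucleus, a Cartier operator of minimal positive rank has rank
one. From such an operator one writes down differential operators which show
that the unit submodule generated by this nucleus is $D_R$--simple, and stays
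so over every extension field. Equality, finiteness and independence of $K$
then follow together, by induction on the dimension of the nucleus. Beyond
standard commutative algebra, the only result we quote is Kunz's theorem that
the Frobenius of a regular ring is flat \cite{Kunz}.

The tools have the following origins. The degree estimate and the term
\emph{nucleus} are due to Anderson \cite{And}; our definition is a variant of
his. The estimate is used to prove finiteness results for Cartier modules in
\cite[Section 4]{Bli13} and \cite[Section 9.2]{BS}. Building differential
operators out of Cartier operators is standard, cf.\ \cite{ABL}. The minimal
rank argument is adapted from the proofs of Burnside's theorem on matrix
algebras by Halperin and Rosenthal \cite{HR} and by Lomonosov and Rosenthal
\cite{LR}. Our contribution is its semilinear form on a minimal nucleus
(Proposition \ref{prop.rankone}) and the passage from there to
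$D_R$--simplicity (Proposition \ref{prop.simple}).

Section \ref{sec.review} recalls the definitions. Section \ref{sec.cartier}
constructs the nucleus and the operator of rank one, and Section
\ref{sec.length} deduces Theorem \ref{thm.main}. The examples in Section
\ref{sec.examples} are not needed for the proof.

\section{$R[F]$--modules: a short review}\label{sec.review}
From now on $k$ is a perfect field of characteristic $p$, and $R$ is a regular
ring essentially of finite type over $k$. Fix $e\geq1$ and put $q=p^e$. We
write $R^e$ for $R$ with its usual left module structure and the right
structure $x\cdot y=xy^q$. As a right module, $R^e$ is finitely generated
because $k$ is perfect, and flat by Kunz's theorem. Hence it is projective.

A \emph{unit $R[F^e]$--module} is an $R$--module $\Mm$ with an additive map
$\phi\colon\Mm\to\Mm$ such that $\phi(xm)=x^q\phi(m)$ and such that
\[
   R^e\otimes_R\Mm\longrightarrow\Mm,\qquad x\otimes m\longmapsto x\phi(m),
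\]
is bijective. Then $\phi^r$ makes $\Mm$ a unit $R[F^{er}]$--module for every
$r\geq1$. For a subset $X\subseteq\Mm$, let $RX$ denote the $R$--submodule it
generates. One calls $\Mm$ \emph{finitely generated} if
$\Mm=\sum_{n\geq0}R\phi^n(G)$ for a finite set $G$.

By flatness, the unit $R[F^{er}]$--submodules of $\Mm$ are the $R$--submodules
$\Nn$ with $R\phi^r(\Nn)=\Nn$, and the quotient by such a submodule is again
unit. As in \cite{Bli03}, the notation $R[F]$ leaves the exponent unspecified.
Thus a \emph{unit $R[F]$--submodule} is a unit $R[F^{er}]$--submodule for some
$r$, and $l_{uR[F]}(\Mm)$ is the supremum of the lengths of chains of these.

\subsection{Differential operators and base change}
The ring of differential operators is $D_R=\bigcup_n\End_{R^{q^n}}(R)$, where
$R^{q^n}$ is the subring of $q^n$th powers. It acts on $\Mm$ by the rule
\begin{equation}\label{eq.D}
   \delta\bigl(x\phi^n(m)\bigr)=\delta(x)\,\phi^n(m)
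   \qquad\text{for }\delta\in\End_{R^{q^n}}(R).
\end{equation}
This action is $k$--linear, does not change if $\phi$ is replaced by a power,
and is compatible with passing to unit submodules and quotients. In particular,
\begin{equation}\label{eq.easy}
   l_{uR[F]}(\Mm)\leq l_{D_R}(\Mm).
\end{equation}

Let $K\supseteq k$ be a perfect field. Since $k$ is perfect, $R_K$ is regular,
and the map $\lambda\otimes m\mapsto\lambda^q\otimes\phi(m)$ makes $\Mm_K$ a
unit $R_K[F^e]$--module. It is finitely generated if $\Mm$ is. We have
$K\otimes_kD_R\subseteq D_{R_K}$, and by \eqref{eq.D} this subring acts on
$K\otimes_k\Mm$ factor by factor.

\section{Cartier operators and differential structure}\label{sec.cartier}
Let $(\Mm,\phi)$ be a unit $R[F^e]$--module. A \emph{Cartier operator of degree
$n\geq1$} is an additive map $c\colon R\to R$ that is $q^{-n}$--linear, meaning
that $c(y^{q^n}x)=y\,c(x)$. Denote the set of these by $\Cc_n$. Such a $c$ is a
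map of right modules $R^{en}\to R$, so it acts on
$\Mm\cong R^{en}\otimes_R\Mm$ as $c\otimes\id$. Explicitly,
\begin{equation}\label{eq.C}
   c\bigl(x\phi^n(m)\bigr)=c(x)\,m.
\end{equation}
This formula shows that the action on $\Mm$ is $q^{-n}$--linear, and that it
respects sums, composition (under which degrees add), and multiplication by
elements of $R$ on either side. Because $k$ is perfect, $c$ takes
$k$--subspaces to $k$--subspaces, and the rank--nullity formula holds for it.

\begin{lemma}\label{lem.basic}
\begin{enumerate}
\item[(a)] For $c\in\Cc_n$, the map $\phi^n\circ c\colon\Mm\to\Mm$ is the
action of an element of $D_R$.
\item[(b)] There is a finite set $P\subseteq\Cc_1$ such that
\begin{equation}\label{eq.P}
   m\in R\phi^n(P^nm)\qquad\text{for all $m\in\Mm$ and $n\geq1$,}
\end{equation}
where $P^n\subseteq\Cc_n$ is the set of $n$--fold products of elements of $P$.
In particular, a nonzero $m$ is not killed by all of $P^n$.
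\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $\delta(x)=c(x)^{q^n}$ is $R^{q^n}$--linear. By \eqref{eq.D} and
\eqref{eq.C}, both $\delta$ and $\phi^n\circ c$ send $x\phi^n(m)$ to
$c(x)^{q^n}\phi^n(m)$.

(b) A dual basis of the projective right module $R^e$ consists of finitely many
$z_i\in R$ and $\kappa_i\in\Cc_1$ with $x=\sum_iz_i\kappa_i(x)^q$ for all
$x\in R$. Then $m=\sum_iz_i\phi(\kappa_im)$ for all $m\in\Mm$, as one checks on
elements $m=x\phi(m')$. Take $P=\{\kappa_i\}$ and iterate.
\end{proof}

\subsection{Nuclei}
Fix a set $P$ as in Lemma \ref{lem.basic}. Fix also a finitely generated
subalgebra $A=k[x_1,\ldots,x_d]\subseteq R$ of which $R$ is a localization.
Every finite subset of $R$ then has a common denominator $s\in A\cap R^\times$.
We say that a statement holds for \emph{sufficiently divisible} $n$ if it holds
for all positive multiples of some positive integer.

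\begin{definition}
A \emph{nucleus} is a finite-dimensional $k$--subspace $V\subseteq\Mm$ such
that, for each $x\in A$, one has $P^n(xV)\subseteq V$ for sufficiently
divisible $n$. It is \emph{minimal} if it is nonzero and contains no smaller
nonzero nucleus. It \emph{generates} $\Mm$ if $\Mm$ is the increasing union of
the submodules $R\phi^n(V)$.
\end{definition}

\begin{remark}\label{rem.power}
Replacing $e$, $\phi$, $P$ by $er$, $\phi^r$, $P^r$ preserves \eqref{eq.P} and
does not change the set of nuclei. A generating nucleus remains generating. We
call this \emph{passing to the $r$th power}.
\end{remark}

The next proof begins with the usual construction of a root, due to Emerton and
Kisin (see \cite[Section 2.1]{Bli03}), and ends with Anderson's estimate.

\begin{proposition}\label{prop.nucleus}
If $\Mm$ is finitely generated, then it is generated by a nucleus.
\end{proposition}
\begin{proof}
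Let $G$ be a finite generating set. Since $\Mm=R\phi(\Mm)$, we have
$G\subseteq\sum_{i=1}^hR\phi^i(G)$ for some $h\geq1$. Replacing $G$ by
$G\cup\phi(G)\cup\dots\cup\phi^{h-1}(G)$, we get $RG\subseteq R\phi(G)$. Thus
$\Mm$ is the increasing union of the $R\phi^n(G)$, and it suffices to find a
nucleus $V$ with $RV=RG$. Note that $P(RG)\subseteq RG$ by \eqref{eq.C}.

Let $B$ be the finite set of monomials in $x_1,\ldots,x_d$ with all exponents
less than $q$. Every monomial has the form $y^q\beta$ with $y$ a monomial and
$\beta\in B$, and
\begin{equation}\label{eq.monomial}
   \kappa(\lambda y^q\beta g)=\lambda^{1/q}\,y\,\kappa(\beta g)
   \qquad(\kappa\in P,\ \lambda\in k,\ g\in G).
\end{equation}
Choose $s\in A\cap R^\times$ such that the finitely many elements
$\kappa(\beta g)$ lie in $s^{-1}AG$. Then $P(AG)\subseteq s^{-1}AG$ by
\eqref{eq.monomial}, and so
\[
   P(s^{-2}AG)\subseteq P(s^{-q}AG)=s^{-1}P(AG)\subseteq s^{-2}AG.
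\]
Replacing $G$ by $s^{-2}G$, which does not change $RG$, we may assume that
$P(AG)\subseteq AG$.

For real $t\geq0$, let $M_t$ be the $k$--span of the elements $yg$, with
$g\in G$ and $y$ a monomial of degree at most $t$. These spaces are
finite-dimensional and their union is $AG$. Choose an integer $t_0\geq0$ such
that $M_{t_0}$ contains every $\kappa(\beta g)$. By \eqref{eq.monomial} we have
$PM_t\subseteq M_{t/2+t_0}$, and by induction
$P^nM_t\subseteq M_{t/2^n+2t_0}$. The last space equals $M_{2t_0}$ once
$2^n>t$. Hence $V=M_{2t_0}$ is a nucleus, and $RV=RG$.
\end{proof}

\subsection{Semilinear algebra on a minimal nucleus}
For a nucleus $V$ put
\[
   \Cc^V_n=\{\,c\in\Cc_n\mid cV\subseteq V\,\}.
\]
These sets are $k$--vector spaces, and
$\Cc^V_n\Cc^V_{n'}\subseteq\Cc^V_{n+n'}$.

\begin{lemma}\label{lem.transitive}
Let $V$ be a minimal nucleus. Then $\sum_{j\geq1}\Cc^V_{rj}\,v=V$ for every
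nonzero $v\in V$ and every $r\geq1$.
\end{lemma}
\begin{proof}
Call the sum $W$, and let $x\in A$. For sufficiently divisible $n$ we have
$r\mid n$ and $P^nx\subseteq\Cc^V_n$, hence $P^n(xW)\subseteq W$. So $W$ is a
nucleus contained in $V$. Taking $x=1$ we also see that $W$ contains $P^nv$ for
some $n$, so $W\neq0$ by Lemma \ref{lem.basic}(b).
\end{proof}

We need the following classical fact, see \cite[p.~233]{Die}.

\begin{lemma}\label{lem.fixed}
Let $k$ be algebraically closed. A bijective $q^{-r}$--linear map of a nonzero
finite-dimensional $k$--vector space to itself fixes a nonzero vector.
\end{lemma}
\begin{proof}
The inverse $\psi$ is $Q$--linear, where $Q=q^r$. Take $v\neq0$ and a relation
$\psi^hv=\sum_{i=0}^{h-1}\gamma_i\psi^iv$ with $h$ minimal. Not all $\gamma_i$
are zero. Define polynomials by $f_{-1}=0$ and $f_i=f_{i-1}^Q+\gamma_iT^Q$.
Then $f_{h-1}-T$ has degree greater than one and derivative $-1$, so it has a
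root $t\neq0$. The vector $u=\sum_{i=0}^{h-1}f_i(t)\psi^iv$ is nonzero, and
$\psi u=\sum_{i=0}^{h-1}\bigl(f_{i-1}(t)^Q+\gamma_it^Q\bigr)\psi^iv=u$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop.rankone}
Let $k$ be algebraically closed and let $V$ be a minimal nucleus. Then there
are a Cartier operator $a$ and a nonzero $u\in V$ such that $aV=ku$ and $au=u$.
\end{proposition}
\begin{proof}
Choose $a\in\bigcup_n\Cc^V_n$ such that $U=aV$ is nonzero and of least possible
dimension. Lemma \ref{lem.transitive} shows that such an $a$ exists, and also
that $abU\neq0$ for some $b\in\bigcup_n\Cc^V_n$. Then $abV=U$ by minimality.
Replacing $a$ by $ab$, we may therefore assume that $aU\neq0$. Let $r$ be the
degree of $a$.

For $c\in\Cc^V_n$ we have $cU=(ca)V$. So minimality of $\dim U$ gives:
\begin{equation}\label{eq.dichotomy}
   \text{every $c\in\Cc^V_n$ is either zero or injective on $U$.}
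\end{equation}
In particular $a$ restricts to a bijection $\alpha$ of $U$, and by Lemma
\ref{lem.fixed} it fixes some nonzero $u\in U$.

Let $b\in\Cc^V_{rj}$ with $j\geq1$. The operators $ab$ and $a^{j+1}$ have the
same degree, and both map $U$ into $U$. Hence $ab\circ\alpha^{-(j+1)}$ is a
$k$--\emph{linear} endomorphism of $U$. Let $\lambda\in k$ be an eigenvalue.
Then $ab-\lambda a^{j+1}\in\Cc^V_{r(j+1)}$ is not injective on $U$, so it
vanishes on $U$ by \eqref{eq.dichotomy}. Thus $a(bu)=\lambda u$. The vectors
$bu$ span $V$ by Lemma \ref{lem.transitive}, and therefore $aV=ku$.
\end{proof}

\section{Composition series of unit $R[F]$--modules}\label{sec.length}
Call a $D_R$--module $\Nn$ \emph{absolutely simple} if $K\otimes_k\Nn$ is a
simple module over $K\otimes_kD_R$ for every field $K\supseteq k$.

\begin{proposition}\label{prop.simple}
Let $k$ be algebraically closed. Every minimal nucleus $V\subseteq\Mm$ lies in
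a unit $R[F]$--submodule $\Nn$ that is absolutely simple as a $D_R$--module.
\end{proposition}
\begin{proof}
Take $a$ and $u$ as in Proposition \ref{prop.rankone}. Every power of $a$ has
the same properties, so we can arrange that the degree $r$ of $a$ satisfies
$P^rV\subseteq V$. Passing to the $r$th power, we may assume that $r=1$. Then
$V\subseteq R\phi(V)$ by \eqref{eq.P}, so the union
\[
   \Nn=\bigcup_{j\geq1}R\phi^j(V)
\]
is increasing, contains $V$, and satisfies $R\phi(\Nn)=\Nn$. Moreover
$\Cc^V_ju=\Cc^V_jau\subseteq\Cc^V_{j+1}u$, so Lemma \ref{lem.transitive} gives
\begin{equation}\label{eq.all}
   \Cc^V_j\,u=V\qquad\text{for all large $j$.}
\end{equation}

\textsc{Step 1.} \emph{If $W\subseteq\Nn$ is a nonzero finite-dimensional
$k$--subspace, then $cW=ku$ for some Cartier operator $c$.}

Choose $j$ with $W\subseteq R\phi^j(V)$. By \eqref{eq.C} and Lemma
\ref{lem.basic}(b), there is $c_1\in P^j$ with $0\neq c_1W\subseteq RV$. Choose
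a unit $s$ of $R$ with $sc_1W\subseteq AV$. As $V$ is a nucleus, some $P^i$
maps the finite-dimensional space $sc_1W$ into $V$. By Lemma
\ref{lem.basic}(b) again, there is $c_2\in P^i$ with
$0\neq c_2sc_1W\subseteq V$. By Lemma \ref{lem.transitive} there is
$b\in\bigcup_n\Cc^V_n$ with $abc_2sc_1W\neq0$. This space lies in $aV=ku$, so
$c=abc_2sc_1$ will do.

\textsc{Step 2.} \emph{Every nonzero $m\in K\otimes_k\Nn$ generates
$K\otimes_k\Nn$ over $K\otimes_kD_R$.}

Write $m=\sum_i\lambda_i\otimes m_i$, with the $\lambda_i\in K$ linearly
independent over $k$. Step 1, applied to the span of the $m_i$, gives an
operator $c$, of degree $n$ say, with $cm_i=\mu_iu$, where the $\mu_i\in k$ are
not all zero. For any $b\in\Cc^V_j$, the map $\delta=\phi^{n+j}\circ bc$ is a
differential operator by Lemma \ref{lem.basic}(a), and
\[
   (1\otimes\delta)\,m=\Bigl(\sum_i\lambda_i\mu_i^{q^n}\Bigr)\otimes\phi^{n+j}(bu).
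\]
The scalar in parentheses is nonzero, by the independence of the $\lambda_i$.
By \eqref{eq.all}, the submodule generated by $m$ therefore contains
$1\otimes\phi^{n+j}(V)$ for all large $j$. So it is all of $K\otimes_k\Nn$.
\end{proof}

\subsection{The two geometric lengths agree}
It remains to iterate the last proposition.

\begin{theorem}\label{thm.series}
Let $k$ be algebraically closed and let $\Mm$ be a finitely generated unit
$R[F]$--module. Then there is a finite chain of unit $R[F]$--submodules
\[
   0=\Mm_0\subset\Mm_1\subset\dots\subset\Mm_l=\Mm
\]
whose successive quotients are absolutely simple $D_R$--modules.
\end{theorem}
\begin{proof}
By Proposition \ref{prop.nucleus}, $\Mm$ is generated by a nucleus $V$. We use
induction on $\dim_kV$. If $V=0$, then $\Mm=0$. Otherwise $V$ contains a
minimal nucleus, so Proposition \ref{prop.simple} gives an absolutely simple
unit $R[F^{er}]$--submodule $\Mm_1$, for some $r$, with $\Mm_1\cap V\neq0$.
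Pass to the $r$th power. Then $\Mm/\Mm_1$ is a unit module, and by \eqref{eq.C}
the projection onto it commutes with Cartier operators. Hence $\Mm/\Mm_1$ is
generated by the image of $V$, which is a nucleus of smaller dimension. Apply
the induction hypothesis to $\Mm/\Mm_1$ and take preimages in $\Mm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix an algebraic closure $\bar k$ of $k$. Theorem \ref{thm.series}, applied to
$\Mm_{\bar k}$ over $R_{\bar k}$, gives a chain of some length $l$. Let
$K\supseteq k$ be algebraically closed, choose a $k$--embedding of $\bar k$ in
$K$, and tensor the chain with $K$ over $\bar k$. The result is a chain of unit
$R_K[F]$--submodules of $\Mm_K$. Its $l$ quotients are simple over
$K\otimes_{\bar k}D_{R_{\bar k}}$, hence also over $D_{R_K}$. By
\eqref{eq.easy} and the Jordan--H\"older theorem,
\[
   l\leq l_{uR_K[F]}(\Mm_K)\leq l_{D_{R_K}}(\Mm_K)=l.
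\]
Since $l$ was chosen before $K$, this proves the theorem.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{A nucleus that requires a power of the Frobenius}
Let $q=2$, $A=k[x]$ and $R=k[x,x^{-1}]$, and put $y=x^{1/3}$. The module
$\Mm=Ry\oplus Ry^2$ is unit for $\phi(m)=m^2$. Take $P=\{\kappa_0,\kappa_1\}$,
where $f=\kappa_0(f)^2+x\kappa_1(f)^2$ for $f\in R$. For $i$ prime to $3$,
exactly one of the two operators is nonzero on $y^i$, namely
\[
   \kappa_0y^i=y^{i/2}\quad(i\text{ even}),\qquad
   \kappa_1y^i=y^{(i-3)/2}\quad(i\text{ odd}).
\]
Every positive exponent is eventually carried into the cycle $\{-1,-2\}$, and
each step changes the sign of the exponent modulo $3$. So $ky^{-1}+ky^{-2}$ is
a generating nucleus, and $ky^{-1}$ is a minimal nucleus, for which only even
$n$ can be used. One can take $u=y^{-1}$ and $a=\kappa_0\kappa_1$. The
resulting simple $D_R$--module $\Nn=Ry^{-1}$ is stable under $\phi^2$ but not
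under $\phi$.

\subsection{The simple submodule has to be chosen}
Let $R=k$, so that $D_R=k$, and let $\phi$ act on $\Mm=k^2$ by $q$th powers of
the coordinates. Every line is a simple $D_R$--submodule. The line through
$(1,t)$ is a nucleus if and only if it is stable under a power of $\phi$, that
is, if and only if $t$ is algebraic over $\mathbb{F}_p$. So an abstract
isomorphism $R^{er}\otimes_R\Nn\cong\Nn$ does not make a simple
$D_R$--submodule $\Nn$ a unit submodule of $\Mm$. Such an isomorphism is what
\cite[Section 3.3]{Bli03} and the proof of \cite[Theorem 1.1]{Zha} provide, and
it does not by itself give Theorem \ref{thm.main}.

\subsection{Fields that are not algebraically closed}
In \cite[Section 5.1]{Bli03}, Blickle constructs a two-dimensional unit module
$\Mm$ over the perfect field $R=k=\mathbb{F}_p(x)^{1/p^\infty}$ in which no
line is stable under any power of $\phi$. Here $\Mm$ is itself a minimal
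nucleus, and every nonzero Cartier operator acts on it bijectively. Thus
Propositions \ref{prop.rankone} and \ref{prop.simple} fail over general perfect
fields.

\end{document}
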